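\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2cm,left=1.8cm,right=1.8cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cJ}{\mathcal{J}}

\title{Exact seesaw bounds on the mixing of any number of heavy neutral leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searches such as SHiP are sensitive to the mixing of each heavy neutral lepton separately when the masses can be resolved. We determine the convex hull of these flavor-summed mixings in the tree-level type-I seesaw, for any number of heavy states, arbitrary masses and to all orders in the seesaw expansion. It is a polytope whose vertices are solutions in which the mass eigenstates cancel in pairs. This gives the sharp lower and upper bounds on every weighted sum of mixings. With two heavy states the allowed region is a full triangle, and the two mixings fix the relative phase of the couplings up to a discrete ambiguity. With three heavy states the region is in general not convex.
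\end{abstract}

\tableofcontents

\section{Introduction}

Neutrino oscillations require neutrino masses, which the Standard Model can describe only through a non-renormalizable operator~\cite{Weinberg}. The type-I seesaw~\cite{Minkowski} generates this operator by the exchange of $n$ Heavy Neutral Leptons (HNLs), and SHiP will search for them at the GeV scale~\cite{SHiP}. A one-generation estimate of their squared mixing with the active neutrinos is
\begin{equation}
U^2\sim\frac{\sqrt{\Delta m^2_{atm}}}{M}\approx5\cdot10^{-11}\,\frac{1~{\rm GeV}}{M}\,,
\end{equation}
but cancellations among several HNLs allow much larger values. To interpret a search one needs to know which mixings are compatible with a given mass spectrum.

Chianese, Fiorillo, Miele and Morisi~\cite{CFMM} studied this question for $n=2$. For light masses $m_2<m_3$ and heavy masses $M_1\le M_2$, they found that the total mixing lies between
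\begin{equation}\label{old}
U^2_{\rm min}\simeq\frac{m_2}{M_1}+\frac{m_3}{M_2}\,,\qquad
U^2_{\rm max}\simeq\zeta^2\Big(1+\frac{m_2}{m_3}\Big)\Big(1+\frac{M_1}{M_2}\Big)\,,
\end{equation}
where $\zeta\simeq0.2$ marks the point at which the Casas-Ibarra parametrization~\cite{CI} becomes inaccurate. They showed that large mixing correlates the phases of the Dirac couplings. They also noted that the total mixing no longer describes the signal once the masses are resolved, and left that case open.

Bounds on individual states~\cite{IR,AT,Drewes} and on flavor combinations~\cite{GP,Krasnov} have been obtained at leading order in the mixing, the approximation also used for the seesaw floor in recent studies~\cite{Arguelles,Bertuzzo}. Exact parametrizations are available~\cite{BFM,Donini,Branco}, but they leave the optimization over their free parameters to be done. Matrix analysis has provided non-perturbative necessary conditions on masses and mixings~\cite{Besnard,FG,Qamar}. Finally, Xing~\cite{Xing} and Lu~\cite{Lu} studied special exact solutions, called family-separated, in which each light neutrino cancels against one HNL.

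In this work we find all the linear inequalities that the exact seesaw imposes on the flavor-summed mixings of the individual mass eigenstates, for every $n$. The extremal configurations are the family-separated solutions, together with their analogues in which two heavy or two light states cancel against each other. To our knowledge this result is new already for $n=3$.

The proof borrows a strategy from Huang's recent work on the Marcus--de Oliveira determinantal conjecture~\cite{Huang}: at a stationary point, one looks for a reflection that leaves the optimized quantity unchanged. That work concerns the sum of two normal matrices and its extremal objects are permutations. Here the constraint is complex symmetric and any state may pair with any other. We construct the required reflection directly and use no result of ref.~\cite{Huang}.

In Section 2 we state and prove the general bound and apply it to a search with a finite mass window. Section 3 treats two and three HNLs in detail, and Section 4 contains our conclusions.

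\section{Seesaw with $n$ Heavy Neutral Leptons and SHiP}

\subsection{The exact seesaw condition}

With $n\ge2$ singlets, the neutral lepton mass matrix and its diagonalization are
\begin{equation}\label{mnu}
M_\nu=\begin{pmatrix}0&M_D\\M_D^T&M_R\end{pmatrix},\qquad
U^TM_\nu U=D={\rm diag}(\mu_1,\dots,\mu_{n+3})={\rm diag}(m_1,m_2,m_3,M_1,\dots,M_n)\,,
\end{equation}
with $U$ unitary. The $\mu_a$ are the exact tree-level masses, and nothing is assumed about the size of $M_D$. For either mass ordering we label the light states $\nu_i$ and the heavy states $N_I$ so that $m_1\le m_2\le m_3\le M_1\le\dots\le M_n$. Oscillations require $m_2>0$. For $n=2$ the rank of $M_\nu$ is at most four, so $m_1=0$. The quantities of interest are the active fractions
\begin{equation}
u_a=\sum_{\alpha=e,\mu,\tau}|U_{\alpha a}|^2\,,\qquad U_I^2=u_{3+I}\,,\qquad U^2=\sum_{I=1}^nU_I^2\,.
\end{equation}

Since $M_\nu=U^*DU^\dagger$, the active rows of $U$ satisfy
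\begin{equation}\label{exact}
\sum_aU_{\alpha a}^*U_{\beta a}=\delta_{\alpha\beta}\,,\qquad\sum_a\mu_aU_{\alpha a}U_{\beta a}=0\,.
\end{equation}
Conversely, three rows obeying~\eqref{exact} can be completed to a unitary matrix $U$, and then $U^*DU^\dagger$ has the form~\eqref{mnu}. We denote by $\mathcal R$ the set of vectors $u=(u_a)$ allowed by~\eqref{exact} at fixed masses.

A unitary flavor rotation preserves~\eqref{exact} and $u$. It can give any value to the PMNS matrix, defined as the unitary factor in the polar decomposition of the $3\times3$ light block of $U$. Each point of $\mathcal R$ is therefore compatible with any PMNS angles and phases.

Eq.~\eqref{exact} has simple solutions. Let $\varepsilon_a$ be the coordinate vectors of $\mathbb C^{n+3}$. A \emph{pairing} $\pi$ is a choice of three disjoint groups of states, each group being either a pair $\{a,b\}$ of massive states or, if $m_1=0$, the massless state alone. To a pair we associate the row
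\begin{equation}\label{paired}
\sqrt{\frac{\mu_b}{\mu_a+\mu_b}}\;\varepsilon_a\pm i\sqrt{\frac{\mu_a}{\mu_a+\mu_b}}\;\varepsilon_b\,,
\end{equation}
and to the massless state the row $\varepsilon_1$. The three rows satisfy~\eqref{exact}. We call them, or any flavor rotation of them, a \emph{paired solution}. Its active fractions are
\begin{equation}\label{upi}
u^\pi_a=\begin{cases}\mu_b/(\mu_a+\mu_b)&\text{if $a$ is paired with $b$},\\
1&\text{if $a$ is the massless state and forms a group},\\
0&\text{if $a$ is in no group}.\end{cases}
\end{equation}
When every pair contains one light and one heavy state, these are the solutions of refs.~\cite{Xing,Lu}. A pair of two HNLs is an unequal-mass version of the pseudo-Dirac cancellation~\cite{KS}.

\medskip
\noindent{\bf Theorem.} {\it For every $n\ge2$ and every spectrum as above, the convex hull of $\mathcal R$ is the polytope spanned by the vectors $u^\pi$. Equivalently, for arbitrary real weights $c_a$, every seesaw solution satisfies
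\begin{equation}\label{main}
\min_\pi\sum_ac_au_a^\pi\;\le\;\sum_ac_au_a\;\le\;\max_\pi\sum_ac_au^\pi_a\,,
\end{equation}
and both bounds are attained. If $u$ is a vertex of the polytope, the solution is a paired one, up to a real rotation among states of equal mass.}
\medskip

A pair $\{a,b\}$ contributes $(c_a\mu_b+c_b\mu_a)/(\mu_a+\mu_b)$ to the bounds. An optimization over all Yukawa couplings thus reduces to the choice of the best three groups.

\subsection{Proof of the theorem}

Let $\ip{v}{w}=\sum_av_a^*w_a$ and define the antilinear map $(Kv)_a=\mu_av_a^*$. It obeys
\begin{equation}\label{K}
K^2=D^2\,,\qquad\ip{v}{Kw}=\ip{w}{Kv}\,,\qquad\ip{Kv}{Kw}=\ip{w}{K^2v}\,.
\end{equation}
We call a complex subspace $V$ \emph{admissible} if $KV\perp V$. By~\eqref{exact}, the spaces spanned by the active rows of $U$ are exactly the admissible subspaces of dimension three. If $P$ is the orthogonal projector onto $V$, then $u_a=P_{aa}$. With $C={\rm diag}(c_a)$, define
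\begin{equation}
F(V)=\tr CP=\sum_ac_au_a\,,\qquad G(V)=\tr K^2P=\sum_a\mu_a^2u_a\,.
\end{equation}
The second quantity equals $\tr M_DM_D^\dagger$.

The admissible subspaces form a compact set. We can therefore choose $V$ that maximizes $F$ and that, among the maximizers of $F$, maximizes $G$. We show that $V$ is paired up to a rotation of degenerate states. This will give the upper bound in~\eqref{main}, and the lower bound follows from $c\to-c$.

\paragraph{Step 1: the massless state.} If $K$ annihilates a nonzero vector of $V$, then $m_1=0$ and $\varepsilon_1\in V$. In that case $V=\mathbb C\varepsilon_1\oplus V_0$, where $V_0$ is extremal in the same sense among the admissible two-dimensional subspaces of the span of the massive states. We then work with $V_0$ in that span. In all cases we may assume that $K$ is injective on $V$, with $k=\dim V$ equal to 2 or 3.

\paragraph{Step 2: stationarity.} Let the $k$ columns $e_j$ of a matrix $E$ be an orthonormal basis of $V$. The constraints are $E^\dagger E=1$ and $E^TDE=0$, and $S=E^\dagger D^2E$ is positive definite by Step 1. A variation $\delta E=Eh+DE^*q$, with arbitrary $k\times k$ matrices $h$ and $q$, gives
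\begin{equation}
\delta(E^\dagger E)=h+h^\dagger\,,\qquad\delta(E^TDE)=S^*q+(S^*q)^T\,.
\end{equation}
These range independently over all Hermitian and all complex symmetric matrices. The constraints are thus regular, and the maximum of $F=\tr E^\dagger CE$ admits Lagrange multipliers $A=A^\dagger$ and $B=B^T$:
\begin{equation}\label{lagr}
CE=EA+DE^*B\,.
\end{equation}
Multiplying by $E^TD$ gives $E^TDCE=S^*B$. The left side is symmetric because $C$ and $D$ are diagonal, so $S^*B=BS$.

A unitary change of basis $E\to EW$ acts as $S\to W^\dagger SW$ and $B\to W^TBW$. We first make $S$ diagonal. Then $B$ commutes with $S$, and a Takagi factorization inside each eigenspace of $S$ makes $B$ real and diagonal. In this basis
\begin{equation}\label{basis}
PK^2e_j=\sigma_j^2e_j\,,\qquad(1-P)Ce_j=\beta_jKe_j\,,\qquad\sigma_j>0\,,\quad\beta_j\in\mathbb R\,.
\end{equation}

\paragraph{Step 3: a reflection that preserves $F$.} Fix $j$ and drop the index. We have $e\perp Ke$ and $\|Ke\|^2=\sigma^2$. Define $\gamma=\ip{e}{Ce}$ and $r=\ip{K^2e}{Ke}/\sigma^2$. Writing $Ce=PCe+\beta Ke$ and using~\eqref{basis}, we find
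\begin{equation}\label{Cel}
\ip{Ke}{Ce}=\beta\sigma^2\,,\qquad\ip{Ke}{CKe}=\ip{K^2e}{Ce}=\sigma^2(\gamma+\beta r)\,.
\end{equation}
Since $\ip{Ke}{CKe}$ is real, $r$ is real if $\beta\ne0$. If $\beta=0$, we make $r$ real by rephasing $e$, which preserves~\eqref{basis}. We can now write
\begin{equation}\label{rho}
K^2e=\sigma^2e+rKe+\rho\,,\qquad\rho\perp e\,,\quad\rho\perp Ke\,.
\end{equation}
Consider the unit vector
\begin{equation}
e'=\frac{re-2Ke}{\sqrt{r^2+4\sigma^2}}\,,\qquad\text{for which}\qquad
Ke'=-\frac{2\sigma^2e+rKe+2\rho}{\sqrt{r^2+4\sigma^2}}\,.
\end{equation}
Then $\ip{e'}{Ke'}\propto2r\sigma^2-2r\sigma^2=0$. For $l\ne j$, the vector $e_l$ is orthogonal to $e$, to $Ke$ and, by~\eqref{basis}, to $K^2e$. Hence $\ip{e_l}{e'}=0$ and $\ip{e_l}{Ke'}=\ip{e'}{Ke_l}=0$. Replacing $e$ by $e'$ therefore gives another admissible subspace $V'$. By~\eqref{Cel},
\begin{equation}
\ip{e'}{Ce'}=\frac{r^2\gamma-4r\beta\sigma^2+4\sigma^2(\gamma+\beta r)}{r^2+4\sigma^2}=\gamma\,,
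\end{equation}
so $F(V')=F(V)$, and $V'$ is also a maximizer of $F$. On the other hand,
\begin{equation}
G(V')-G(V)=\|Ke'\|^2-\sigma^2=\frac{4\|\rho\|^2}{r^2+4\sigma^2}\,.
\end{equation}
Our choice of $V$ forces $\rho=0$. This holds for every $j$.

\paragraph{Step 4: the pairs.} Define $x,y>0$ by $x-y=r$ and $xy=\sigma^2$, and set
\begin{equation}
f=\frac{Ke+ye}{\sqrt{y(x+y)}}\,,\qquad g=-i\,\frac{xe-Ke}{\sqrt{x(x+y)}}\,.
\end{equation}
These vectors are orthonormal, and eq.~\eqref{rho} with $\rho=0$ gives $Kf=xf$ and $Kg=yg$. In components, this says that $f$ and $g$ are real and are supported on the states of mass $x$ and $y$ respectively. Moreover
\begin{equation}\label{fg}
e=\sqrt{\frac{y}{x+y}}\;f+i\sqrt{\frac{x}{x+y}}\;g\,.
\end{equation}
For $l\ne j$ we have $\ip{Ke_j}{Ke_l}=\ip{e_l}{K^2e_j}=0$, so the planes spanned by $e_j,Ke_j$ are mutually orthogonal. The $2k$ vectors $f_j,g_j$ are therefore real orthonormal eigenvectors of $D$. We complete them to the columns of a real orthogonal matrix $O$, ordered so that $O$ commutes with $D$. Comparing~\eqref{fg} with~\eqref{paired}, we see that $V$ is the image under $O$ of a paired solution, with some pairing $\pi$.

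If the masses are distinct, $O$ is diagonal and $u=u^\pi$. In general $u_a=\sum_bO_{ab}^2u_b^\pi$. The matrix $(O_{ab}^2)$ is doubly stochastic, so by Birkhoff's theorem it is an average of permutations of states of equal mass. Such permutations map the set of vectors $u^\pi$ to itself. Thus $u$ lies in the polytope and $F(V)\le\max_\pi\sum_ac_au^\pi_a$. Since every $u^\pi$ belongs to $\mathcal R$, the bound is attained and the two convex hulls coincide.

Finally, let $u$ be a vertex, and choose $c$ so that $u$ is the only maximizer on the polytope. All maximizers of $F$ then have the same active fractions, and so the same $G$. Steps 1--4 apply to each of them, which proves the last statement. \hfill$\square$

\subsection{Consequences for a search}

\paragraph{The seesaw floor.} Let $w_I\ge0$ be arbitrary weights, describing for instance the phase space or the mass range of an experiment. Then
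\begin{equation}\label{floor}
\min\sum_Iw_IU_I^2=\min_s\sum_{i:\,m_i>0}w_{s(i)}\,\frac{m_i}{m_i+M_{s(i)}}\,,
\end{equation}
where $s$ assigns a different HNL to each massive light neutrino.

To see this, take a pairing that contains a heavy pair $\{N_I,N_J\}$. Among the other two groups, either some $\nu_i$ is missing or two light states are paired with each other. In the first case, replace the heavy pair by $\{\nu_i,N_I\}$, or by $\nu_i$ alone if it is massless. In the second case, replace $\{\nu_i,\nu_j\},\{N_I,N_J\}$ by $\{\nu_i,N_I\},\{\nu_j,N_J\}$. By~\eqref{upi} and $m_3\le M_1$, no heavy mixing increases. Once all heavy pairs are removed, each group contains exactly one light state, and~\eqref{floor} follows from the theorem.

As an application, suppose that $h$ of the HNLs lie outside the mass window of SHiP. Let $M_{(1)}\ge M_{(2)}\ge\dots$ be the masses inside it. The sharp lower bound on the visible mixing is
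\begin{equation}\label{window}
\sum_{I\,\in\,\rm window}U_I^2\;\ge\;\sum_{j=1}^{3-h}\frac{m_{4-h-j}}{m_{4-h-j}+M_{(j)}}\,,
\end{equation}
where a term with a massless neutrino is omitted and an empty sum is zero. Indeed, $m/(m+M)$ increases with $m$ and decreases with $M$. The heaviest light states are therefore best assigned outside the window, and the others to the heaviest visible HNLs. The mixed derivative $(m-M)/(m+M)^3$ is not positive, so the remaining masses are best matched in the same order.

\paragraph{Large mixing.} Weights of both signs constrain how a large mixing must be shared. With $\hat m_i=m_iM_1/(m_i+M_1)$, we have for every $I$
\begin{equation}\label{sumrule}
M_IU_I^2-\sum_{J\ne I}M_JU_J^2\;\le\;m_3-\hat m_2-\hat m_1\,.
\end{equation}
By the theorem it suffices to check pairings. The groups contribute to the left side as follows:
\begin{itemize}
\item $\{N_I,\nu_i\}$ gives at most $m_3$;
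\item $\{N_I,N_J\}$ and $\{\nu_i,\nu_j\}$ give zero;
\item any other group containing $\nu_i$ gives at most $-\hat m_i$;
\item any other heavy pair gives at most $-M_1\le-\hat m_1-\hat m_2$.
\end{itemize}
If $N_I$ is paired with a light state, the other two groups give at most $-\hat m_1-\hat m_2$ together. Otherwise no group is positive and at most two are of the second kind, so the total is at most $-\hat m_1$. This proves~\eqref{sumrule}.

A family-separated solution with $N_I$ paired to $\nu_3$ comes within $\sum_im_i^2/M_1$ of the bound. The optimal constant in~\eqref{sumrule} thus equals $m_3-m_2-m_1$ up to terms of this size, below $10^{-11}$~eV for $m_3\simeq0.05$~eV and $M_1\ge1$~GeV. This is so even when the mixing is of order one.

\section{Results for two and three Heavy Neutral Leptons}

In the two smallest models we can go beyond the convex hull. Throughout this section we assume $m_1<m_2<m_3<M_1$.

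\subsection{A common parametrization}

For $n=2$, the conditions $KV\perp V$ and $\dim V=3$ in $\mathbb C^5$ force $\varepsilon_1\in V$, so we need the admissible two-dimensional subspaces of $\mathbb C^4$. For $n=3$ and $m_1>0$ we need the three-dimensional ones of $\mathbb C^6$. In both cases there are $2k$ massive states, and a pairing is a perfect matching of them.

Admissibility means that $D^{1/2}V$ is orthogonal to its complex conjugate. Its projector $Q$ therefore obeys $Q+Q^*=1$, that is
\begin{equation}
Q=\tfrac12(1+i\cJ)\,,\qquad\cJ\ \text{real},\qquad\cJ^T=-\cJ\,,\qquad\cJ^2=-1\,.
\end{equation}
Every such $\cJ$ defines an admissible $V$. Write $Q=\Omega\Omega^\dagger$ with $\Omega^\dagger\Omega=1$, and $T=D^{-1}={\rm diag}(t_a)$. Then
\begin{equation}\label{PT}
P=T^{1/2}\Omega\,(\Omega^\dagger T\Omega)^{-1}\Omega^\dagger T^{1/2}\,,\qquad
u_a=t_a\frac{\partial}{\partial t_a}\log\det(\Omega^\dagger T\Omega)\,,
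\end{equation}
where the derivative is taken at fixed $\Omega$. For $k\le3$, the principal minor of $Q$ on a set $X$ of $k$ states is $2^{-k}(1-\sum_{\{a,b\}\subset X}\cJ_{ab}^2)$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det(\Omega^\dagger T\Omega)=2^{-k}\sum_{|X|=k}\Big(1-\sum_{\{a,b\}\subset X}\cJ_{ab}^2\Big)\prod_{a\in X}t_a\,.
\end{equation}
Suppose that $\cJ_{ab}^2=\sum_{\pi\ni\{a,b\}}\omega_\pi$, with weights $\omega_\pi\ge0$ that sum to one. Since~\eqref{CB} is affine in the $\cJ_{ab}^2$, it equals $2^{-k}\sum_\pi\omega_\pi\prod_{\{a,b\}\in\pi}(t_a+t_b)$. Eq.~\eqref{PT} then yields
\begin{equation}\label{bary}
u=\sum_\pi\lambda_\pi u^\pi\,,\qquad\lambda_\pi\propto\omega_\pi\prod_{\{a,b\}\in\pi}(\mu_a+\mu_b)\,,\qquad\sum_\pi\lambda_\pi=1\,.
\end{equation}

\subsection{Two HNLs: the triangle and the phase correlation}

Order the massive states as $(\nu_2,\nu_3,N_1,N_2)$. An antisymmetric $4\times4$ matrix with square $-1$ is either self-dual or anti-self-dual. Up to the unphysical sign of one Majorana field it is therefore
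\begin{equation}\label{J4}
\cJ=\begin{pmatrix}0&z_0&z_1&z_2\\-z_0&0&z_2&-z_1\\-z_1&-z_2&0&z_0\\-z_2&z_1&-z_0&0\end{pmatrix},\qquad z_0^2+z_1^2+z_2^2=1\,.
\end{equation}
The weights $\omega_p=z_p^2$ of the three pairings are arbitrary, and hence so are the $\lambda_p$ in~\eqref{bary}. \emph{The allowed region of $(U_1^2,U_2^2)$ is exactly the closed triangle with vertices}
\begin{equation}\label{tri}
\begin{aligned}
\pi_0=\{\nu_2\nu_3,\,N_1N_2\}:&\quad\Big(\frac{M_2}{M_1+M_2},\ \frac{M_1}{M_1+M_2}\Big)\,,\\
\pi_1=\{\nu_2N_1,\,\nu_3N_2\}:&\quad\Big(\frac{m_2}{m_2+M_1},\ \frac{m_3}{m_3+M_2}\Big)\,,\\
\pi_2=\{\nu_3N_1,\,\nu_2N_2\}:&\quad\Big(\frac{m_3}{m_3+M_1},\ \frac{m_2}{m_2+M_2}\Big)\,.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{range}
\frac{m_2}{m_2+M_1}+\frac{m_3}{m_3+M_2}\;\le\;U^2\;\le\;1\,,
\end{equation}
and every value in between occurs. The lower limit in~\eqref{old} is the first term of the exact one. The upper limit in~\eqref{old} is a limit of the approximation, since the mechanism itself reaches $U^2=1$ with any light masses. Such large values are excluded by precision data~\cite{FHL}.

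The triangle can also be described by inequalities. With $\epsilon=m_2m_3/(M_1M_2)$, define
\begin{equation}
\tilde m_I=M_I\Big[\frac{(1-\epsilon)\,U_I^2}{1-U^2}-\epsilon\Big]\,.
\end{equation}
This projective map sends $\pi_1$ to $(m_2,m_3)$, $\pi_2$ to $(m_3,m_2)$, and $\pi_0$ to infinity in the direction $(1,1)$. For $U^2<1$ the triangle is therefore
\begin{equation}\label{strip}
\tilde m_1+\tilde m_2\ge m_2+m_3\,,\qquad|\tilde m_1-\tilde m_2|\le m_3-m_2\,.
\end{equation}
At leading order $\tilde m_I=M_IU_I^2$, and~\eqref{strip} is what the Casas-Ibarra expressions~\cite{IR} give. The exact $n=2$ region can also be extracted from the parametrization of ref.~\cite{Donini}.

We turn to the relative phase of the two heavy couplings, summed over flavor,
\begin{equation}
\varphi=\arg\sum_\alpha U_{\alpha4}U_{\alpha5}^*=\arg P_{N_1N_2}\,.
\end{equation}
The $2\times2$ matrix $Y=\Omega^\dagger T\Omega$ has inverse $(\tr Y-Y)/\det Y$, with $\tr Y=\frac12\tr T$. By~\eqref{PT}, $P_{N_1N_2}$ is a positive multiple of the corresponding entry of $\frac12(\tr T)\,Q-QTQ$. Inserting~\eqref{J4},
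\begin{equation}
P_{N_1N_2}\propto i\,z_0\,(m_3+m_2)-z_1z_2\,(m_3-m_2)\,.
\end{equation}
For $\omega_0>0$ this gives the exact relation
\begin{equation}\label{phase}
\cot^2\varphi=\Big(\frac{m_3-m_2}{m_3+m_2}\Big)^2\,\frac{\omega_1\omega_2}{\omega_0}\,.
\end{equation}
The two mixings determine the barycentric coordinates $\lambda_p$, and these determine the $\omega_p$ through~\eqref{bary}. Thus $U_1^2$, $U_2^2$ and the masses fix $\cot^2\varphi$.

A simple bound follows. Let $U_*^2=m_3/(m_3+M_1)+m_2/(m_2+M_2)$ be the total mixing at $\pi_2$, which is at least that at $\pi_1$. Then $U^2\le\lambda_0+(1-\lambda_0)U_*^2$. For $U^2>U_*^2$, eq.~\eqref{bary} implies
\begin{equation}
\frac{\omega_1+\omega_2}{\omega_0}\le\frac{(m_2+m_3)(M_1+M_2)}{M_1M_2}\,\frac{1-\lambda_0}{\lambda_0}\,,\qquad
\frac{1-\lambda_0}{\lambda_0}\le\frac{1-U^2}{U^2-U_*^2}\,.
\end{equation}
Using $\omega_1\omega_2/\omega_0\le(\omega_1+\omega_2)^2/(4\omega_0^2)$ in~\eqref{phase}, we obtain
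\begin{equation}\label{phasebound}
|\cot\varphi|\le\frac{m_3-m_2}{2}\Big(\frac1{M_1}+\frac1{M_2}\Big)\frac{1-U^2}{U^2-U_*^2}\,.
\end{equation}
This is a flavor-summed, quantitative form of the phase correlation found asymptotically in ref.~\cite{CFMM}. For normal ordering, $M_1\ge1$~GeV and $U^2\ge10^{-7}$, the phase lies within $5\cdot10^{-4}$ of $\pm\pi/2$. Table~\ref{tab} compares the two analyses.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2.0}
\begin{tabular}{|l|c|c|}
\hline
&{\bf Ref.~\cite{CFMM}}&{\bf Exact result}\\
\hline
$U^2_{\rm min}$, $n=2$&$\dfrac{m_2}{M_1}+\dfrac{m_3}{M_2}$&$\dfrac{m_2}{m_2+M_1}+\dfrac{m_3}{m_3+M_2}$\\
\hline
$U^2_{\rm max}$, $n=2$&$\zeta^2\Big(1+\dfrac{m_2}{m_3}\Big)\Big(1+\dfrac{M_1}{M_2}\Big)$&$1$\\
\hline
Relative phase, $n=2$&large-mixing limit&eqs.~\eqref{phase} and~\eqref{phasebound}\\
\hline
$(U_1^2,U_2^2)$, $n=2$&---&triangle~\eqref{tri}\\
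\hline
$\sum_Ic_IU_I^2$, any $n$&---&sharp bounds~\eqref{main}\\
\hline
\end{tabular}
\caption{Seesaw bounds on the flavor-summed mixings. The exact results are expressed in terms of the mass eigenvalues of the full matrix~\eqref{mnu}.}\label{tab}
\end{table}

\subsection{Three HNLs: the region is not convex}

For $n=3$ the region no longer fills its polytope. \emph{If $0<m_1<m_2<m_3<M_1<M_2\le M_3$, the set of allowed $(U_1^2,U_2^2,U_3^2)$ is not convex.}

We first check that~\eqref{bary} applies to every solution. By Edmonds' theorem~\cite{Edmonds}, non-negative weights on the edges of a complete graph are an average of perfect matchings if and only if two conditions hold: the weights at each vertex sum to one, and the total weight inside each odd set $X$ is at most $(|X|-1)/2$. For the weights $\cJ_{ab}^2$, the first condition is the orthogonality of $\cJ$. The second is the non-negativity of the minors of $Q$ when $|X|=3$, and follows from the first when $|X|=5$. Hence the $\omega_\pi$ exist. This also gives an independent proof of~\eqref{main} in the present case.

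Next we select a face of the polytope. Let $g_I(m)=m/(m+M_I)$. For $I=2,3$, the derivative
\begin{equation}
\frac{dg_I}{dg_1}=\frac{M_I}{M_1}\Big(\frac{m+M_1}{m+M_I}\Big)^2
\end{equation}
increases strictly with $m$, so $g_I$ is a strictly convex function of $g_1$. Take $w_1=1$. Choose $w_2>0$ so that $w_2g_2-g_1$ has the same value at $m_1$ and $m_2$; by convexity it is larger at $m_3$. Choose $w_3>0$ so that $w_3g_3-g_1$ has the same value at $m_2$ and $m_3$; it is then larger at $m_1$.

With positive weights, the replacements used for~\eqref{floor} strictly lower $\sum_Iw_IU_I^2$, so a minimizing pairing joins each HNL to a light state. For such a pairing the sum equals $\sum_ig_1(m_i)$, plus $w_2g_2-g_1$ evaluated on the partner of $N_2$, plus $w_3g_3-g_1$ evaluated on the partner of $N_3$. There are thus exactly three minimizing pairings, in which the partners of $(N_1,N_2,N_3)$ are
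\begin{equation}
\pi:\ (\nu_2,\nu_1,\nu_3)\,,\qquad\pi':\ (\nu_1,\nu_2,\nu_3)\,,\qquad\pi'':\ (\nu_3,\nu_1,\nu_2)\,.
\end{equation}

Suppose that a solution has heavy mixings at the midpoint of those of $\pi'$ and $\pi''$. It minimizes the weighted sum, so only these three pairings occur in~\eqref{bary}. The value of $U_2^2$ gives $\lambda_{\pi'}=1/2$, and that of $U_3^2$ gives $\lambda_{\pi''}=1/2$. The row of $\cJ$ belonging to $N_2$ is supported on $\nu_1,\nu_2$, and the row belonging to $N_3$ on $\nu_2,\nu_3$. Their scalar product is $\pm\sqrt{\omega_{\pi'}\omega_{\pi''}}\ne0$, which contradicts the orthogonality of $\cJ$. The midpoint is therefore not allowed, and the convex hull in the theorem cannot be replaced by the region itself.

\section{Conclusions}

We have determined the convex hull of the flavor-summed active fractions of the mass eigenstates in the type-I seesaw, for any number of HNLs and with no expansion in the mixing. Every weighted sum of these fractions takes its extreme values when the states cancel in pairs, and only paired solutions reach a vertex of the hull. The seesaw floor of a search with resolved masses is the solution of the assignment problem~\eqref{floor}. Near the floor the corrections to the leading order are of relative size $m/M$, but the same theorem also controls the opposite end of the parameter space, where the expansion fails.

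For two HNLs the allowed region is the triangle~\eqref{tri}. This replaces the estimates of ref.~\cite{CFMM} by exact limits and turns the phase correlation into the identity~\eqref{phase}. For three HNLs the region is in general smaller than its hull, and we have not determined its full boundary.

These results concern the tree-level mass matrix and mixings summed over flavor. They state what the seesaw mechanism allows. The limits from colliders, Big Bang Nucleosynthesis and neutrinoless double beta decay depend on the flavor composition and must be imposed in addition.

\end{document}
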